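\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}

\title{A short proof that the poset of connected graphs is Sperner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith and Tomon proved that, for sufficiently large $n$, the unique largest antichain of connected graphs on $[n]$ consists of those with $\lceil\binom n2/2\rceil$ edges. We give a short elementary proof, by a double count in which the pairs carry one of two weights, and we show that the theorem holds for every $n$. A different choice of weights extends it to the connected spanning subgraphs of any graph with edge-connectivity at least $6\lceil\log_2 (3n)\rceil$.
\end{abstract}

\section{Introduction}

We identify a simple graph on $[n]$ with its edge set. Let $\C$ be the set of connected graphs on $[n]$, ordered by inclusion, and let $\C_k$ be the set of those with $k$ edges. Put $m=\binom n2$ and $M=\lceil m/2\rceil$, and note that $M\ge n-1$.

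\begin{theorem}\label{main}
For every $n\ge1$, the unique largest antichain in $\C$ is $\C_M$.
\end{theorem}

\paragraph{Previous work.}
Answering a question of Katona, Smith and Tomon \cite{ST} proved Theorem~\ref{main} for sufficiently large $n$. We know of no other proof. The difficulty lies in the levels $M<k<M+n$. For these they use Lov\'asz's form of the Kruskal--Katona theorem and asymptotic bounds on the number of $2$-edge-connected graphs with a given number of edges in two-edge cuts. They then distinguish cases according to the size of a family and the proportion of its members that have a bridge.

\paragraph{What is new.}
We give slightly less weight to those edge deletions that create a new bridge. With this one change, Sperner's double count \cite{Sp} works for all levels above the middle and all families at once. The proof needs no Kruskal--Katona theorem, no Hall's theorem, no enumeration of graphs and no asymptotics, and it quotes no external result.

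Section~\ref{sec:proof} is the complete proof for $n\ge8$, and hence of the Smith--Tomon theorem, including uniqueness. The other two sections go beyond that theorem. Section~\ref{sec:small} settles $n\le7$. Section~\ref{sec:host} replaces $K_n$ by any sufficiently edge-connected graph, which partly answers an open question in \cite{ST}.

\paragraph{Credit.}
Pushing an antichain towards the middle is Sperner's method. Counting the edges whose deletion creates a bridge, and the non-edges whose addition destroys one, is an idea from \cite{ST}. Lemma~\ref{count} is a weighted form of a folklore degree criterion for matchings. Deleting small cuts one after another, as in Lemma~\ref{few}, is a standard device; compare \cite[Lemma 4.1]{BK}.

\section{The proof}\label{sec:proof}

Let $X\subseteq\C_k$ be nonempty. Write $\nabla X$ for the set of graphs in $\C_{k+1}$ that contain a member of $X$, and $\Delta X$ for the set of graphs in $\C_{k-1}$ that are contained in a member of $X$. It suffices to prove
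\begin{align}
|\nabla X|&>|X|\qquad\text{if }k<M,\tag{U}\label{U}\\
|\Delta X|&>|X|\qquad\text{if }k>M.\tag{D}\label{D}
\end{align}
Indeed, if $X$ consists of the members of an antichain $A$ with the most edges, then the disjoint union $(A\setminus X)\cup\Delta X$ is again an antichain. So by \eqref{D} a largest antichain has no member above level $M$. Likewise, by \eqref{U}, it has none below. It therefore equals $\C_M$.

\subsection*{Below the middle}

Let $k<M$. Each member of $X$ lies in $m-k\ge k+1$ members of $\nabla X$, and each member of $\nabla X$ contains at most $k+1$ members of $X$. Thus $|\nabla X|\ge|X|$. If equality held, $X$ would be closed under exchanging an edge for a non-edge, so it would contain every graph with $k$ edges. But $m-k>k\ge n-1$, so some such graph has an isolated vertex. This proves \eqref{U} for every $n$.

\subsection*{Above the middle}

Now fix $k>M$, so that $k\ge m/2+1$. A \emph{covering pair} is a pair $(G,H)\in\C_k\times\C_{k-1}$ with $H\subset G$. Given positive weights $w(G,H)$ on the covering pairs, let $W(F)$ be the total weight of the covering pairs in which the graph $F$ occurs.

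\begin{lemma}\label{count}
If $W(G)>W(H)$ for every covering pair $(G,H)$, then \eqref{D} holds.
\end{lemma}

\begin{proof}
Since $k\ge n$, every $G\in\C_k$ has a cycle, so $W(G)>0$. Summing over the covering pairs with $G\in X$ gives
\[
|X|=\sum\frac{w(G,H)}{W(G)}<\sum\frac{w(G,H)}{W(H)}\le|\Delta X|.\qedhere
\]
\end{proof}

For the rest of this section let $n\ge8$, and put $L=4n/5$. We use twice the fact that
\begin{equation}\label{comp}
\text{a graph on $[n]$ with more than $t$ components has at most $\tbinom{n-t}{2}$ edges.}
\end{equation}
To see this, choose one vertex in each component and identify the chosen vertices.

A \emph{cut} of a graph is the set of its edges that cross some bipartition of the vertices. A bridge of a connected graph remains a bridge in every connected spanning subgraph. Call an edge $e$ of $G$ \emph{fragile} if $G-e$ is connected and has a bridge $f$ that is not a bridge of $G$. In that case $\{e,f\}$ is a cut of $G$.

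\begin{lemma}\label{few}
If $G\in\C_k$ has $b$ bridges and $r$ fragile edges, then $2b+r<L$.
\end{lemma}

\begin{proof}
Delete the bridges one at a time. Then, while some fragile edge of $G$ remains, take a two-edge cut of $G$ containing it and delete what is left of that cut. There are at least $b+r/2$ steps in all. Each step deletes at most two edges and increases the number of components.

If $2b+r\ge L$, we can stop after exactly $t=\lceil 2n/5\rceil$ steps, and \eqref{comp} gives $k\le 2t+\binom{n-t}{2}$. For $n=8$ and $n=9$ this reads $k\le14$ and $k\le18$, that is, $k\le m/2$. For $n\ge10$, since $2x+\binom{n-x}{2}$ is decreasing for real $x\le n-3$, we may replace $t$ by $2n/5$ to get
\[
k\le\frac{9n^2}{50}+\frac n2=\frac m2+1-\frac{7n^2-75n+100}{100}<\frac m2+1 .
\]
Both conclusions contradict $k\ge m/2+1$.
\end{proof}

\begin{proof}[Proof of \eqref{D} for $n\ge8$]
Define
\[
w(G,H)=\begin{cases}L-1&\text{if $H$ has more bridges than $G$,}\\ L&\text{otherwise.}\end{cases}
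\]
Consider a covering pair $(G,H)$, where $G$ has $b$ bridges and $r$ fragile edges. By Lemma~\ref{few},
\[
W(G)=L(k-b)-r>L(k-1)-b(L-2).
\]
The $b$ bridges of $G$ are also bridges of $H$, and deleting them splits $H$ into $b+1$ components. By \eqref{comp}, and because $b<2n/5$, the number of non-edges of $H$ that join two of these components is at least
\[
\binom n2-\binom{n-b}{2}-b=b\Bigl(n-\frac{b+3}{2}\Bigr)\ge b(L-2).
\]
Adding such a non-edge $f$ destroys a bridge of $H$, so $w(H+f,H)=L-1$. In all, $H$ has $m-k+1\le k-1$ non-edges. Hence
\[
W(H)\le L(k-1)-b(L-2)<W(G),
\]
and Lemma~\ref{count} applies.
\end{proof}

This proves Theorem~\ref{main} for all $n\ge8$.

\section{The cases $n\le7$}\label{sec:small}

Only \eqref{D} remains to be proved, and here no weights are needed. Let $M<k\le m$, which forces $n\ge3$.

Every $G\in\C_k$ has at most $2k-m-1$ bridges. Indeed, for $n=3,4,5,6$ we have $2k-m-1\ge1$, while by \eqref{comp} two bridges would give $k\le2+\binom{n-2}{2}=M$. For $n=7$ we have $k\ge12$ and $2k-m-1\ge2$, while three bridges would give $k\le3+\binom42=9$.

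So each member of $X$ contains at least $m-k+1$ members of $\Delta X$, and each member of $\Delta X$ lies in at most $m-k+1$ members of $X$. Thus $|\Delta X|\ge|X|$. Suppose that equality holds. Then every member of $X$ has exactly $2k-m-1\ge1$ bridges, and adding any non-edge to a member of $\Delta X$ gives a member of $X$.

Fix a Hamilton cycle $Z$ of $K_n$ and choose $G\in X$ with $|G\cap Z|$ as large as possible. Since $G$ has a bridge, it misses some edge $f\in Z$. Since $k\ge n$, it has a cycle, and this cycle must use an edge $e\notin Z$. Then $G-e\in\Delta X$, so $G-e+f\in X$, contrary to the choice of $G$. This completes the proof of Theorem~\ref{main}.\qed

\section{Other host graphs}\label{sec:host}

Smith and Tomon \cite[Section 5]{ST} asked whether the connected spanning subgraphs of an arbitrary connected graph form a Sperner poset. The same method shows that logarithmic edge-connectivity is enough.

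\begin{theorem}
Let $\Gamma$ be a simple graph with $n\ge2$ vertices and $m$ edges, and let $s=\lceil\log_2(3n)\rceil$. If $\Gamma$ is $6s$-edge-connected, then the unique largest antichain of connected spanning subgraphs of $\Gamma$ consists of those with $M=\lceil m/2\rceil$ edges.
\end{theorem}

\begin{proof}
Let $\C_k$ now consist of the connected spanning subgraphs of $\Gamma$ with $k$ edges, and take all non-edges from $\Gamma$. We have $M\ge 3sn/2\ge n$. The reduction to \eqref{U} and \eqref{D}, the proof of \eqref{U}, and Lemma~\ref{count} are unchanged. It remains to choose the weights for $k>M$.

For $e=uv\in\Gamma$, let $\lambda_G(e)$ be the least number of edges of $G$ that cross a bipartition separating $u$ from $v$. For a covering pair with $G=H+e$, put
\[
w(G,H)=1-2^{-\lambda_H(e)}=1-2^{1-\lambda_G(e)}>0 .
\]
The expression $1-2^{1-\lambda_G(e)}$ vanishes when $e$ is a bridge of $G$. Also $\lambda_H\le\lambda_G$ and $m-k+1\le k-1$. So every covering pair satisfies
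\[
W(G)=k-2\sum_{e\in G}2^{-\lambda_G(e)},\qquad
W(H)\le k-1-\sum_{e\in\Gamma\setminus G}2^{-\lambda_G(e)} .
\]
Let $a_j$ and $p_j$ be the numbers of edges $e$ of $G$ and of $\Gamma$, respectively, with $\lambda_G(e)\le j$. Since $2^{-\lambda}=\sum_{j\ge\lambda}2^{-j-1}$, we obtain
\begin{equation}\label{diff}
W(G)-W(H)\ge1-\sum_{j\ge1}(3a_j-p_j)\,2^{-j-1}.
\end{equation}

Fix $j$, and start with the partition of the vertex set into one part. While some bipartition crossed by at most $j$ edges of $G$ splits a part, refine the partition by it. This stops after some number $t\le n-1$ of steps, with more than $t$ parts. At that point $\lambda_G(uv)\le j$ if and only if $u$ and $v$ lie in different parts.

Every edge between parts crosses one of the $t$ chosen bipartitions, so $a_j\le jt$. If $t\ge1$, at least $6s$ edges of $\Gamma$ leave each part, so $p_j\ge3st$; this bound is trivial if $t=0$. Thus $3a_j-p_j\le3t(j-s)$, and \eqref{diff} gives
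\[
W(G)-W(H)\ge1-3(n-1)\sum_{j>s}(j-s)\,2^{-j-1}=1-3(n-1)2^{-s}>0 .
\]
Lemma~\ref{count} now gives \eqref{D}.
\end{proof}

\end{document}
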